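\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Algebraic surfaces, finite subgroups, and rich curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$, let $X$ be a surface of bounded degree in $(k^*)^3$, and let $\Gamma\subset(k^*)^3$ be a subgroup of order at most $p$. We prove that $X$ contains $O(|\Gamma|^{1/2})$ points of $\Gamma$, apart from those on torus cosets contained in $X$. The surface may have arbitrary singularities, and $\Gamma$ need not be a product. This extends the theorem of Corvaja and Zannier from curves to surfaces, with the exponent that Heath-Brown and Konyagin obtained for a plane.

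The main tool is a zero estimate for a two-dimensional foliation, which controls the curves in $X$ that contain many points of $\Gamma$.
\end{abstract}

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G\subset k^*$ be a finite subgroup. A surface of bounded degree contains $O(|G|^2)$ points of $G^3$. This is attained by the surface $x_1x_2=x_3$, which is itself a group. It is also attained by the plane $x_1+x_2+x_3=1$ when $G$ is the multiplicative group of a subfield. Suppose we exclude both phenomena, by discarding the cosets that lie in the surface and by requiring the group to be small compared with $p$. How many points can remain?

For curves, the basic result of this type is the following.

\begin{thm}[Corvaja--Zannier {\cite[Theorem 2]{CZ}}]\label{CZthm}
Let $g_1,g_2$ be rational functions on a smooth projective curve of genus $g$ over $k$. Suppose that they have non-zero differentials and are multiplicatively independent modulo $k^*$. Let $b$ be the number of points that are a zero or a pole of $g_1$ or $g_2$. Then the number of points with $g_1=g_2=1$ is at most
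\[
\max\Big(3\big(2(2g-2+b)\deg g_1\deg g_2\big)^{1/3},\ \frac{12\deg g_1\deg g_2}{p}\Big).
\]
\end{thm}

For small $G$, this gives $O(|G|^{2/3})$ points of $G^2$ on an irreducible plane curve that is not a coset. Slicing a surface into curves then gives the exponent $5/3$. We will obtain the exponent $3/2$, and we will allow an arbitrary subgroup in place of $G^3$.

Write $T=(k^*)^3$. By a \emph{coset} we mean a translate of a subtorus of positive dimension. If $X\subset T$ is a surface, let $X^*$ be the set of points of $X$ that lie on no coset contained in $X$.

\begin{thm}\label{mainThm}
Let $X\subset T$ be a surface of degree at most $D$, and let $\Gamma\subset T$ be a subgroup with $|\Gamma|\le p$. Then
\[
|X^*\cap\Gamma|=O_D\big(|\Gamma|^{1/2}\big).
\]
\end{thm}

The constant does not depend on the coefficients of $X$, so the same bound holds for translates of $\Gamma$. Here are two consequences. The first concerns equations that cannot be reduced to two variables by a monomial substitution.

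\begin{cor}\label{gridCor}
Let $f\in k[x_1,\ldots,x_N]$ be an irreducible polynomial of degree at most $D$ whose Newton polytope has dimension at least three. If $G\subset k^*$ is a subgroup with $|G|\le p^{1/3}$, then $f$ has $O_{N,D}(|G|^{N-3/2})$ zeros in $G^N$.
\end{cor}

\begin{cor}\label{sparseCor}
Let $f\in\FF_p[x_1,x_2,x_3]$ have degree at most $D$ and a three-dimensional Newton polytope. Suppose $\gcd(a_1,a_2,a_3,p-1)=1$. Then $f(z^{a_1},z^{a_2},z^{a_3})=0$ has $O_D(p^{1/2})$ solutions $z\in\FF_p^*$ for which no proper non-empty subsum of the terms of $f$ vanishes.
\end{cor}

We do not claim that the exponent in Theorem \ref{mainThm} or the range $|\Gamma|\le p$ is optimal.

\subsection{Proof sketch and main ideas}
Write $\Gamma$ as the kernel of an isogeny $\varphi\colon T\to T$. The fivefold $X\times T$ is foliated by the surfaces $w=c\,\varphi(x)$, with $c\in T$. The points of $X\cap\Gamma$ correspond to the points where the leaf $c=\one$ meets $X\times\{\one\}$.

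Following Stepanov's method, we find a polynomial $\Phi(x,w)$ that vanishes to high order along the leaves at every point of $X\times\{\one\}$. We then cover $X^*\cap\Gamma$ by a curve of small degree. If a component $Z$ of this curve is rich in points of $\Gamma$, then the graph of $\varphi|_Z$ is trapped in the zero set of $\Phi$ and of many of its derivatives.

These derivatives generate an ascending chain of ideals. The graph lies in a variety $W$ that survives many steps of this chain, and we call such a variety persistent. A persistent variety has high multiplicity in the leaf directions that are transverse to it, which makes its degrees small. On the other hand, tangency to the leaves forces large degrees, because $\varphi$ has large exponents. We use valuations to make this precise. Comparing the two estimates shows that there are few rich curves.

\subsection{Previous work}
Garc\'ia and Voloch \cite{GV} proved the bound $O(|G|^{2/3})$ for a line. Heath-Brown and Konyagin \cite{HBK} used Stepanov's method to show that $x_1+x_2=x_3+1$ has $O(|G|^{3/2})$ solutions in $G\subset\FF_p^*$ when $|G|\le p^{2/3}$. For this particular equation smaller exponents are known; see \cite{MRSS}. Planes can also be treated with Rudnev's point-plane incidence theorem \cite{Rudnev}. These arguments use the linearity of the equation.

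Nonlinear curves were studied in \cite{CZ,MV}, and such estimates enter the work of Bourgain, Gamburd and Sarnak on Markoff triples \cite{BGS}. For a general surface, the best earlier bound that we know comes from slicing and Theorem \ref{CZthm}. It gives $|\Gamma|^{5/9}$ (see Lemma \ref{flatCurves}). In the setting of Corollary \ref{sparseCor}, the method of reducing exponents from \cite{CFKLLS,Kelley} gives $p^{2/3}$. In characteristic zero, $X^*$ has only finitely many torsion points \cite{Laurent}.

Several of our techniques are borrowed. The chain of ideals and the multiplicity bound in Section \ref{persistentSec} follow the zero estimates of Philippon \cite{Philippon} and W\"ustholz \cite{Wustholz}. We measure tangency by polynomial vector fields, and deduce containment from high-order tangency, as in Guth and Zahl \cite[Sections 6--7]{GZ}. Interpolation with contact multiplicities is also used in Lewko's proof of the Szemer\'edi--Trotter theorem over arbitrary fields \cite{Lewko}.

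\section{Characters and curves}\label{curveSec}
We write $A\lesssim B$ if $A=O_D(B)$, and $A\approx B$ if $A\lesssim B\lesssim A$. Degrees of subvarieties of $T$ refer to their closures in $\mathbb{P}^3$. Curves denoted by $Z$ or $Y$ are irreducible.

To prove Theorem \ref{mainThm} we may assume that $X$ is the zero set of an irreducible polynomial $f$. We may also assume that the Newton polytope of $f$ is three-dimensional, since otherwise $X$ is a union of cosets. Let $n=|\Gamma|$. We may assume that $n$ is large in terms of $D$, so in particular $p>D$. These assumptions remain in force until the end of the proof.

\subsection{A reduced basis}
The vectors $a\in\ZZ^3$ with $x^a=1$ on $\Gamma$ form a lattice of index $n$. By Minkowski reduction, it has a basis $\lambda_1,\lambda_2,\lambda_3$ whose lengths satisfy
\[
1\le t_1\le t_2\le t_3,\qquad t_1t_2t_3\approx n.
\]
Let $\varphi_j=x^{\lambda_j}$. Then $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ is an \'etale isogeny with kernel $\Gamma$. For $v\in\RR^3$, define
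\[
v^\sharp=v_1\,\lambda_2\times\lambda_3+v_2\,\lambda_3\times\lambda_1+v_3\,\lambda_1\times\lambda_2.
\]
The determinant of the unit vectors $\lambda_j/t_j$ has absolute value $\approx1$. Hence
\begin{equation}\label{norms}
\sum_j\frac{|\lambda_j\cdot v|}{t_j}\approx|v|,\qquad
\Big|\sum_jv_j\lambda_j\Big|\approx\sum_j|v_j|t_j,\qquad
|v^\sharp|\approx\sum_j|v_j|\frac n{t_j}.
\end{equation}
In particular, $|v^\sharp|\gtrsim t_1t_2$ for every non-zero $v\in\ZZ^3$.

\subsection{Points on a single curve}
Let $Z\subset T$ be a curve. For a place $P$ of $k(Z)$, let $u_P=(\ord_Px_1,\ord_Px_2,\ord_Px_3)$. Then $\deg(x^a|_Z)=\frac12\sum_P|a\cdot u_P|$ and $\deg Z\approx\sum_P|u_P|$. Thus
\begin{equation}\label{charDeg}
\deg(x^a|_Z)\lesssim|a|\deg Z,\qquad \sum_j\frac{\deg(\varphi_j|_Z)}{t_j}\approx\deg Z.
\end{equation}

\begin{lemma}\label{trivialBounds}
Let $Z\subset T$ be a curve that is not a coset.
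\begin{enumerate}
\item[(i)] We have $|Z\cap\Gamma|\lesssim t_2\deg Z$. If $\varphi_1|_Z$ is not constant, then $|Z\cap\Gamma|\lesssim t_1\deg Z$.
\item[(ii)] The map $Z\to\varphi(Z)$ has degree $\lesssim(\deg Z)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two independent characters cannot both be constant on $Z$. So (i) follows from \eqref{charDeg}.

The degree $g$ in (ii) is the order of the stabilizer of $Z$ in $\Gamma$. The characters that are trivial on this stabilizer form a lattice of index $g$, which contains two independent vectors of length $\lesssim g^{1/2}$. One of them gives a non-constant function on $Z$. This function is invariant under the stabilizer, so its degree is at least $g$. By \eqref{charDeg}, $g\lesssim g^{1/2}\deg Z$.
\end{proof}

\begin{lemma}\label{flatCurves}
Let $Z\subset X$ be a curve that is not a coset, and suppose $\varphi_1=1$ on $Z$. Then
\[
|Z\cap\Gamma|\lesssim(n/t_1)^{1/3}\deg Z.
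\]
\end{lemma}
\begin{proof}
By Lemma \ref{trivialBounds}(i) we may assume that $t_2$ is large. By B\'ezout's theorem, $\deg Z\lesssim t_1$. The functions $\varphi_2,\varphi_3$ on $Z$ are multiplicatively independent modulo $k^*$. Their degrees are $\lesssim t_1t_3\lesssim n/t_2$, and hence less than $p$. So their differentials are non-zero.

The curve $Z$ lies in a two-dimensional coset $T'$, which we identify with $(k^*)^2$. Let $\Delta$ be the Newton polygon of $Z$ in $T'$. It is two-dimensional, because $Z$ is not a coset. By Baker's theorem (see \cite{Beelen}), the geometric genus $g$ of $Z$ is at most the number of interior lattice points of $\Delta$. The number $b$ of places of $Z$ outside $T'$ is at most the number of boundary lattice points. Pick's formula gives $2g-2+b\le2\operatorname{area}(\Delta)$.

The functions $1,x_1,x_2,x_3$ restrict to multiples of monomials on $T'$. Let $\Sigma$ be the convex hull of their exponents. The equation of $Z$ divides $f|_{T'}\ne0$, so a translate of $\Delta$ lies in $D\Sigma$. By monotonicity of the mixed area,
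\[
2\operatorname{area}(\Delta)=\operatorname{MV}(\Delta,\Delta)\le D\operatorname{MV}(\Delta,\Sigma)=D\deg Z.
\]
Theorem \ref{CZthm} now gives
\[
|Z\cap\Gamma|\lesssim(t_2t_3)^{1/3}\deg Z+t_2t_3(\deg Z)^2/p.
\]
The second term is $\lesssim(n/p)\deg Z\le\deg Z$.
\end{proof}

\section{Rich curves are trapped}\label{trapSec}
Let $C$ be a large constant depending on $D$. In Sections \ref{trapSec}--\ref{fewSec} we fix a number $\sigma$ with
\begin{equation}\label{sigmaRange}
Cn^{1/4}\le\sigma\le t_1/C,
\end{equation}
and we put $m=\lceil n/\sigma^3\rceil$. In these sections the implied constants are independent of $C$, and $A\ll B$ means $A\lesssim B/C$. We will repeatedly use the following consequences of \eqref{sigmaRange}:
\begin{equation}\label{sizes}
m\approx n/\sigma^3,\qquad m\ll\sigma\ll t_1,\qquad t_3\ll m\sigma\ll n,\qquad t_2t_3\ll m\sigma^2.
\end{equation}

\subsection{Differentiating along the leaves}
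Let $f_i=x_i\,\partial f/\partial x_i$. The exponents of $x_3$ in $f$ are not all equal, and $p>D$, so $f$ does not divide $f_3$. Define
\[
X^\circ=X\cap\{f_3\neq0\},\qquad S=X^*\cap X^\circ\cap\Gamma,\qquad U=X^\circ\times T.
\]
We write points of $U$ as $(x,w)$, and we put $c_j=w_j/\varphi_j(x)$. The fibers of $c\colon U\to T$ are the \emph{leaves}. The functions $x_1,x_2,c_1,c_2,c_3$ are \'etale coordinates on $U$. Let $\partial_1,\partial_2$ be the derivatives with respect to $x_1,x_2$ in these coordinates.

Put $V_i=f_3x_i\partial_i$ for $i=1,2$. In terms of $x$ and $w$, we have
\[
V_i=f_3E_i-f_iE_3,\qquad\text{where}\quad E_i=x_i\frac{\partial}{\partial x_i}+\sum_j\lambda_{ji}w_j\frac{\partial}{\partial w_j}.
\]
Thus $V_i$ raises the degree of a polynomial in $x$ by at most $D$, and it does not raise the degree in any $w_j$.

Given a polynomial $\Phi(x,w)$, let $I_l\subset k[U]$ be the ideal generated by the polynomials $V_1^aV_2^b\Phi$ with $a+b\le l$. We call these the \emph{generators} of $I_l$, and we write $\mathcal Z_l\subset U$ for their common zero set. Since $f_3x_i$ is a unit, $I_l$ is also generated by the functions $\partial_1^a\partial_2^b\Phi$ with $a+b\le l$. In particular, $\partial_iI_l\subset I_{l+1}$.

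\begin{lemma}\label{interpolation}
There are integers $B_j\approx m\sigma/t_j$ and a polynomial $\Phi$, not identically zero on $U$, with the following properties. It has degree at most $m$ in $x$ and at most $B_j$ in $w_j$, and $X^\circ\times\{\one\}\subset\mathcal Z_{5m}$.
\end{lemma}
\begin{proof}
Let $B_j=\lceil C_0m\sigma/t_j\rceil$. We look for $\Phi$ in $k[x_1,x_2,w]$, which embeds in $k[U]$. The number of available coefficients is $\gtrsim m^2B_1B_2B_3\gtrsim C_0^3m^4$. We require that $f$ divide $(V_1^aV_2^b\Phi)(x,\one)$ whenever $a+b\le5m$. There are $O(m^2)$ such polynomials, each of degree $O(m)$, and each imposes $O(m^2)$ linear conditions. So there is a non-zero solution if $C_0$ is large in terms of $D$.
\end{proof}

Fix this $\Phi$. Note that $B_1B_2B_3\approx m^2$. If $\Psi$ is a generator of $I_{4m}$, then its restriction to a leaf is a Laurent polynomial in $x$ whose exponents have length
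\begin{equation}\label{leafDegree}
\lesssim m+\sum_jB_jt_j\lesssim m\sigma.
\end{equation}

\subsection{Trapping the graphs}
Let $C_1\geq1$ be a large constant that depends on $D$ but not on $C$.

\begin{defn}
A curve $Z\subset X$ is \emph{$\sigma$-rich} if $|Z\cap S|\ge C_1\sigma\deg Z$. Its \emph{graph} is
\[
\tilde Z=\{(x,\varphi(x))\colon x\in Z\cap X^\circ\}.
\]
\end{defn}
A rich curve meets $X^*$, so it is not a coset.

\begin{lemma}\label{trapped}
If $Z$ is $\sigma$-rich, then $\tilde Z\subset\mathcal Z_{4m}$.
\end{lemma}
\begin{proof}
Let $\Psi$ be a generator of $I_{4m}$, and let $s\in Z\cap S$. The derivatives $\partial_1^a\partial_2^b\Psi$ with $a+b\le m$ vanish at $(s,\one)$. Since $m<p$, the function $\Psi(x,\varphi(x))$ on $X$ vanishes to order greater than $m$ at $s$. If it did not vanish on $Z$, then \eqref{leafDegree} and B\'ezout's theorem would give $m|Z\cap S|\lesssim m\sigma\deg Z$. This is false when $C_1$ is large.
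\end{proof}

\section{Persistent varieties have small degrees}\label{persistentSec}
\begin{defn}
An irreducible variety $W\subset U$ is \emph{persistent} if, for some $l\in\{0,m,2m,3m\}$, it is a component of $\mathcal Z_l$ and is contained in $\mathcal Z_{l+m}$. Its \emph{type} is the pair $(r,\rho)$, where $r=\dim W$ and $\rho$ is the generic rank of the differential of $c|_W$.
\end{defn}

At a general point, the tangent spaces of $W$ and of the leaf meet in dimension $r-\rho$. Hence $r-2\le\rho\le\min(r,3)$. We also have $r\le4$, since $\Phi\neq0$.

\begin{lemma}\label{existsPersistent}
The graph of each $\sigma$-rich curve lies in a persistent variety.
\end{lemma}
\begin{proof}
For $0\le i\le4$, let $r_i$ be the largest dimension of a component of $\mathcal Z_{im}$ containing $\tilde Z$. By Lemma \ref{trapped}, $4\ge r_0\ge\cdots\ge r_4\ge1$. So $r_i=r_{i+1}$ for some $i$. A component of $\mathcal Z_{(i+1)m}$ that has this dimension and contains $\tilde Z$ is also a component of $\mathcal Z_{im}$.
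\end{proof}

We take closures in $\mathbb{P}^3\times(\mathbb{P}^1)^3$. Let $h,\eta_1,\eta_2,\eta_3$ be the hyperplane classes of the four factors. For $J\subset\{1,2,3\}$ with $|J|\le r$, define
\[
d_J(W)=\overline W\cdot h^{r-|J|}\prod_{j\in J}\eta_j,\qquad t_J=\prod_{j\in J}t_j.
\]
We abbreviate $d_{\{1,2\}}(W)$ to $d_{12}$, and so on.

\begin{prop}\label{degreeProp}
Summing over all persistent varieties of type $(r,\rho)$, we have
\begin{equation}\label{degreeBound}
\sum_Wd_J(W)\lesssim m^{2-\rho}\,t_J\,\sigma^{-|J|}.
\end{equation}
\end{prop}
\begin{proof}
We may fix $l$. Let $\tau=2-r+\rho$, and let $\mathcal O$ be the local ring of $U$ along $W$, with maximal ideal $\mathfrak m$. We first show that $\mathcal O/I_l\mathcal O$ has length $\gtrsim m^\tau$.

The fields $\partial_1,\partial_2$ span a subspace of dimension $\tau$ in the generic normal space of $W$. So there are $y_1,\ldots,y_\tau\in\mathfrak m$ and $\mathcal O$-linear combinations $\theta_1,\ldots,\theta_\tau$ of $\partial_1,\partial_2$ with $\theta_iy_j=\delta_{ij}$. Let $\alpha$ be a multi-index with $|\alpha|\le m$. Then
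\[
\theta^\alpha(I_l\mathcal O)\subset I_{l+m}\mathcal O\subset\mathfrak m.
\]
By the Leibniz rule, $\theta^\alpha(y^\beta\mathcal O)\subset\mathfrak m$ if $|\beta|\ge|\alpha|$ and $\beta\neq\alpha$. But $\theta^\alpha y^\alpha=\alpha!$ is a unit, since $m<p$. Therefore, adjoining the monomials $y^\alpha$ to $I_l\mathcal O$ one at a time, in order of decreasing degree, gives a strictly increasing chain of ideals. The length is thus at least $\binom{m+\tau}{\tau}$.

The generators of $I_l$ are sections of $L=Ah+\sum_jB_j\eta_j$ for some $A\lesssim m$. We apply B\'ezout's inequality, in the form of Lemma \ref{bezout}, on $\overline X\times(\mathbb{P}^1)^3$. It gives
\[
m^\tau\sum_Wd_J(W)\lesssim L^{5-r}\,h^{r-|J|}\prod_{j\in J}\eta_j\lesssim m^{2-r+|J|}\prod_{j\notin J}B_j.
\]
Finally, $\prod_{j\notin J}B_j\approx m^2t_J(m\sigma)^{-|J|}$.
\end{proof}

In characteristic $p$, the rank $\rho$ could be smaller than $\dim c(W)$. The next lemma rules this out in the cases that we need.

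\begin{lemma}\label{separable}
Let $W$ be persistent of type $(r,\rho)$.
\begin{enumerate}
\item[(i)] If $\rho=r-2$, then $W=c^{-1}(Q)$ for an irreducible variety $Q\subset T$ of dimension $r-2$.
\item[(ii)] If $(r,\rho)$ is $(2,1)$ or $(3,2)$, then $\dim c(W)=\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The fields $\partial_1,\partial_2$ are tangent to $W$, so they preserve its ideal. Let $W$ be a component of $\mathcal Z_l$, and let $\Psi$ be a generator of $I_l$. At each point of $W$, the restriction of $\Psi$ to the leaf vanishes to order at least $p$. By \eqref{leafDegree} and B\'ezout's theorem, a non-zero restriction vanishes to order $\lesssim m\sigma\ll p$. So $\mathcal Z_l$ contains every leaf that meets $W$. It therefore contains the irreducible variety $c^{-1}(Q)$, where $Q$ is the closure of $c(W)$. Since $W$ is a component, $W=c^{-1}(Q)$.

(ii) We always have $\dim c(W)\ge\rho$. If $\dim c(W)=r$, choose $J$ with $|J|=r$ so that $(c_j)_{j\in J}$ is generically finite on $W$. Each $c_j$ is a ratio of two sections of $\eta_j+O(t_j)h$. So this map has degree
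\[
\lesssim\sum_{J'\subset J}t_{J\setminus J'}\,d_{J'}(W).
\]
For type $(2,1)$, \eqref{degreeBound} bounds this sum by $O(mt_2t_3)\ll n$. For type $(3,2)$ we have $d_\emptyset=0$, and the sum is $O(n/\sigma)\ll n$. In both cases the degree is less than $p$. The map is then separable, so $\rho=r$, a contradiction.
\end{proof}

\section{Valuations and dominant varieties}\label{valSec}
In this section we show that only one type of persistent variety can dominate $X$.

\subsection{Lower bounds for degrees}
Let $W$ be an irreducible variety of dimension $r$. We call a valuation of $k(W)$ \emph{full} if it is trivial on $k$ and its value group is isomorphic to $\ZZ^r$. After choosing a basis of this group, we write $[g_1,\ldots,g_r]$ for the determinant of the values of $g_1,\ldots,g_r\in k(W)^*$. A full valuation extends to a full valuation of any finite extension field, and this multiplies all brackets by one non-zero integer.

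Suppose $[g_1,\ldots,g_r]\neq0$. Then distinct monomials in the $g_i$ have distinct values. So the $g_i$ are algebraically independent, and their values generate the value group of $k(g_1,\ldots,g_r)$. A ramification index is at most the degree of the extension, so
\[
\big|[g_1,\ldots,g_r]\big|\le\big[k(W):k(g_1,\ldots,g_r)\big].
\]
For $W\subset U$ this has the following consequence.
\begin{equation}\label{bracketBound}
\text{A bracket of the $w_j$, $j\in J$, and of $r-|J|$ of the $x_i$ has absolute value at most $d_J(W)$.}
\end{equation}
By multilinearity, if an entry $x_i$ is replaced by $\varphi_j$, the bound is multiplied by $O(t_j)$.

\begin{lemma}\label{goodValuation}
For each $y\in\RR^3$, there are a full valuation $\nu_y$ of $k(X)$ and a vector $e\in\ZZ^3$ so that
\[
[x^a,x^b]=e\cdot(a\times b)\quad\text{for all }a,b\in\ZZ^3,\qquad\text{and}\qquad|e\cdot y|\gtrsim|y|.
\]
\end{lemma}
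\begin{proof}
The edges of the Newton polytope of $f$ span $\RR^3$, and there are $O(1)$ possibilities for this polytope. So some edge has a primitive direction $e_0$ with $|e_0\cdot y|\gtrsim|y|$. After permuting the variables, we may assume that the third coordinate of $e_0$ is non-zero. Choose $u\in e_0^\perp$ so that $a\mapsto u\cdot a$ attains its minimum on the polytope exactly along this edge, and so that $u_1,u_2$ are linearly independent over $\mathbb{Q}$.

Give $k(x_1,x_2)$ the monomial valuation in which $x_1,x_2$ have values $u_1,u_2$. View $f$ as an irreducible polynomial in $x_3$ over this field. Its Newton polygon shows that it has a root of value $u_3$. This gives a full valuation of $k(X)$ in which $x^a$ has value $u\cdot a$. The bracket $[x^a,x^b]$ is a non-zero integral alternating form whose kernel contains $e_0$. So it equals $e\cdot(a\times b)$ for a non-zero integer multiple $e$ of $e_0$.
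\end{proof}

\subsection{Excluding the other types}
\begin{prop}\label{dominant}
A persistent variety that dominates $X$ has type $(2,2)$.
\end{prop}
\begin{proof}
There are seven other types to exclude.

\smallskip
\emph{Types $(3,3)$ and $(4,3)$.} The general fiber of $W\to X$ has dimension $r-2$, so $d_J\ge1$ for some $J$ with $|J|=r-2$. But \eqref{degreeBound} gives $d_J\lesssim t_3/(m\sigma)$ if $r=3$, and $d_J\lesssim t_2t_3/(m\sigma^2)$ if $r=4$. Both quantities are $\ll1$ by \eqref{sizes}.

\smallskip
\emph{Types $(2,0)$, $(3,1)$ and $(4,2)$.} By Lemma \ref{separable}(i), $W=X^\circ\times Q$ in the coordinates $(x,c)$. Choose a full valuation $\mu$ of $k(Q)$ in which $r-2$ of the $c_j$ have independent values. Its residue field is $k$, so it extends to $k(W)$, trivially on $k(X)$, with residue field $k(X)$. Composing with any $\nu_y$ gives a full valuation of $k(W)$. Its value group is the direct sum of those of $\mu$ and $\nu_y$. Recall that $w_j=c_j\varphi_j$.

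If $r=2$, take $y=\lambda_1\times\lambda_2$. Then $|[w_1,w_2]|=|e\cdot y|\gtrsim t_1t_2$. This contradicts \eqref{bracketBound}, because $d_{12}\lesssim t_1t_2m^2/\sigma^2\ll t_1t_2$.

If $r=3$, let $v=(\mu(c_1),\mu(c_2),\mu(c_3))\neq0$ and take $y=v^\sharp$. Then $|[w_1,w_2,w_3]|=|e\cdot y|\gtrsim t_1t_2$. But $d_{123}\lesssim m^2\ll t_1t_2$.

If $r=4$, let $v=([c_2,c_3],[c_3,c_1],[c_1,c_2])\neq0$, where these brackets refer to $\mu$. Put $\lambda=\sum_jv_j\lambda_j$. By \eqref{norms}, there is a standard basis vector $b_i$ with $|b_i\times\lambda|\gtrsim t_1$. Take $y=b_i\times\lambda$. Then $|[x_i,w_1,w_2,w_3]|=|e\cdot y|\gtrsim t_1$. But $d_{123}\lesssim m\ll t_1$.

\smallskip
\emph{Type $(2,1)$.} Take $y=\lambda_1\times\lambda_2$, and extend $\nu_y$ to the finite extension $k(W)$. Then $|[\varphi_1,\varphi_2]|\gtrsim t_1t_2$. By \eqref{bracketBound} and \eqref{degreeBound},
\[
\big|[c_1,c_2]-[\varphi_1,\varphi_2]\big|\lesssim t_2d_1+t_1d_2+d_{12}\lesssim t_1t_2\,m/\sigma\ll t_1t_2.
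\]
So $c_1,c_2$ are algebraically independent on $W$, contrary to Lemma \ref{separable}(ii).

\smallskip
\emph{Type $(3,2)$.} Here $k(W)$ is the function field of a curve over $k(X)$, and some $w_j$ is transcendental over $k(X)$. Choose a place of this curve at which $v=(\ord w_1,\ord w_2,\ord w_3)\neq0$. Its residue field is finite over $k(X)$. Compose the place with an extension of $\nu_y$ to this residue field, where $y=v^\sharp$. The result is a full valuation of $k(W)$.

Now expand $[c_1,c_2,c_3]$ using $c_j=w_j/\varphi_j$. We have $[\varphi_1,\varphi_2,\varphi_3]=0$. The three terms that contain exactly one $w_j$ add up to a non-zero integer multiple of $e\cdot y$, so their sum has absolute value $\gtrsim t_1t_2$. The remaining terms contribute
\[
\lesssim t_3d_{12}+t_2d_{13}+t_1d_{23}+d_{123}\lesssim n/\sigma^2\approx m\sigma\ll t_1t_2.
\]
So $c_1,c_2,c_3$ are algebraically independent on $W$. This again contradicts Lemma \ref{separable}(ii).
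\end{proof}

\section{There are few rich curves}\label{fewSec}
\begin{prop}\label{fewRich}
Suppose \eqref{sigmaRange} holds. Then the $\sigma$-rich curves can be divided into two classes. The curves in the first class have total degree $\lesssim m$. The curves in the second class contain $\lesssim m^2$ points of $S$ in total.
\end{prop}
\begin{proof}
For each rich curve $Z$, use Lemma \ref{existsPersistent} to choose a persistent variety $W\supset\tilde Z$. Note that $(s,\one)\in W$ for each $s\in Z\cap S$.

First suppose that $W$ dominates $X$. By Proposition \ref{dominant}, it has type $(2,2)$. Since $d_\emptyset\ge1$, \eqref{degreeBound} shows that there are $O(1)$ such varieties. As $\varphi$ is finite, some $w_j$ is non-constant on $\tilde Z$. Let $F(x_1,x_2,w_j)$ be the irreducible relation among these three functions on $W$. Then $F$ is not a multiple of $w_j-1$, so $F_1=F(x_1,x_2,1)$ is non-zero. The degree of $F$ in each of $x_1,x_2$ is at most $d_j$. Hence
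\[
\deg F_1\lesssim t_3/\sigma\ll m\ll\sigma.
\]
Since $F_1$ vanishes on $Z\cap S$, B\'ezout's theorem shows that it vanishes on $Z$. The curves assigned to $W$ therefore have total degree $\lesssim m$.

Now suppose that $W$ does not dominate $X$. Then its image is dense in $Z$, so distinct curves give distinct varieties $W$. The tangent plane of a leaf projects isomorphically onto that of $X$, so $\rho\ge r-1$. The general fiber of $W\to Z$ has dimension $r-1$, so $\deg Z\le d_J$ for some $J$ with $|J|=r-1$. By \eqref{degreeBound}, the curves in question have total degree
\[
\lesssim 1\ \text{ if }r=4,\qquad\lesssim t_2t_3/\sigma^2\ \text{ if }r=3,\qquad\lesssim t_3/\sigma\ \text{ if }(r,\rho)=(2,2).
\]
If $r=1$, then $W=\tilde Z$ and $\rho=0$. By \eqref{charDeg}, $\deg Z\approx\sum_jd_j/t_j$, so these curves have total degree $\lesssim m^2/\sigma$. All four bounds are $\lesssim m$ by \eqref{sizes}. The curves considered so far form the first class.

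There remains the case where $W$ lies over $Z$ and has type $(2,1)$. By Lemma \ref{separable}(ii), the closure of $c(W)$ is a curve $Y$. So $W=(Z\cap X^\circ)\times Y$ in the coordinates $(x,c)$.

We claim that $Y$ is not the curve $\{1/\varphi(x)\colon x\in Z\}$. Suppose that it is, and let $g$ be the degree of $Z\to\varphi(Z)$. Each fiber of $W\to Z$ is a translate of $Y$, so $d_j=\deg Z\cdot\deg(\varphi_j|_Z)/g$. By \eqref{charDeg} and Lemma \ref{trivialBounds}(ii),
\[
\sum_jd_j/t_j\approx(\deg Z)^2/g\gtrsim1.
\]
But \eqref{degreeBound} bounds this sum by $O(m/\sigma)\ll1$. This proves the claim.

It follows that $W\cap\{w=\one\}$ is finite. Applying Lemma \ref{bezout} on $\overline W$ to the sections $w_j-1$ of $\eta_1+\eta_2+\eta_3$, we obtain
\[
|Z\cap S|\lesssim d_{12}+d_{13}+d_{23}.
\]
By \eqref{degreeBound} and \eqref{sizes}, the sum over these curves is $\lesssim mt_2t_3/\sigma^2\lesssim m^2$.
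\end{proof}

\section{Proving Theorem \ref{mainThm}}
\begin{proof}[Proof of Theorem \ref{mainThm}]
Fix $C$ large enough for Proposition \ref{fewRich} to hold. Implied constants may now depend on $C$. The set $X\setminus X^\circ$ is a union of curves of total degree $O(1)$. By Lemma \ref{trivialBounds}(i), it contains $\lesssim t_2\lesssim n^{1/2}$ points of $X^*\cap\Gamma$. So it suffices to bound $|S|$.

Suppose first that $t_1\le C^2n^{1/4}$. The set $S$ lies in $X\cap\{\varphi_1=1\}$, which is a union of curves of total degree $\lesssim t_1$. Lemma \ref{flatCurves} gives $|S|\lesssim t_1^{2/3}n^{1/3}\lesssim n^{1/2}$.

Now suppose that $t_1>C^2n^{1/4}$. Then $(n/t_1)^{1/3}\le t_1$. By Lemmas \ref{trivialBounds} and \ref{flatCurves}, every curve $Z\subset X$ satisfies
\begin{equation}\label{maxRich}
|Z\cap S|\lesssim t_1\deg Z.
\end{equation}
Let $\sigma_i=2^iCn^{1/4}$ for $0\le i\le q$, where $q$ is the largest index with $\sigma_q\le t_1/C$. Assign each $\sigma_0$-rich curve $Z$ to the largest $i\le q$ for which it is $\sigma_i$-rich. Then $|Z\cap S|\lesssim\sigma_i\deg Z$; for $i=q$ this follows from \eqref{maxRich}. Put $m_i=\lceil n/\sigma_i^3\rceil$. By Proposition \ref{fewRich}, the number of points of $S$ on $\sigma_0$-rich curves is
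\[
\lesssim\sum_{i=0}^q(\sigma_im_i+m_i^2)\lesssim\sum_{i=0}^q\frac n{\sigma_i^2}\lesssim n^{1/2}.
\]

Choose a non-zero polynomial in $x_1,x_2$ of degree $\lesssim|S|^{1/2}$ that vanishes on $S$. Its zero set in $X$ is a union of curves of total degree $\lesssim|S|^{1/2}$. Those that are not $\sigma_0$-rich contain $\lesssim n^{1/4}|S|^{1/2}$ points of $S$. Hence
\[
|S|\lesssim n^{1/4}|S|^{1/2}+n^{1/2},
\]
which gives $|S|\lesssim n^{1/2}$.
\end{proof}

Both corollaries use the following observation. Given an integer vector $u$, group the terms $x^a$ of a polynomial $f$ according to the value of $u\cdot a$. Then $f$ vanishes on $\{xs^u\colon s\in k^*\}$ if and only if each of these \emph{$u$-homogeneous parts} vanishes at $x$.

\begin{proof}[Proof of Corollary \ref{gridCor}]
After permuting the variables, the Newton polytope has a three-dimensional projection to the first three coordinates. Fix $x_4,\ldots,x_N\in G$, and apply Theorem \ref{mainThm} to the resulting slice with $\Gamma=G^3$. In total, there are $O(|G|^{N-3/2})$ zeros that lie on no coset in the zero set of their slice.

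Every other zero is a common zero of the $u$-homogeneous parts of $f$, for some non-zero $u\in\ZZ^3\times\{0\}$. The polynomial $f$ is irreducible and is not $u$-homogeneous, so it divides none of these parts. Their common zero set therefore has codimension at least two. There are $O_{N,D}(1)$ ways to partition the terms of $f$, so these zeros lie on a variety of bounded degree and of dimension at most $N-2$. Such a variety contains $O(|G|^{N-2})$ points of $G^N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sparseCor}]
The map $z\mapsto(z^{a_1},z^{a_2},z^{a_3})$ embeds $\FF_p^*$ as a subgroup of $T$ of order $p-1$. The polynomial $f$ is not $u$-homogeneous for any $u\neq0$. So a proper subsum vanishes at each point of each coset in its zero set. Now apply Theorem \ref{mainThm}.
\end{proof}

\appendix
\section{A B\'ezout inequality with multiplicities}
The following standard inequality was used in Sections \ref{persistentSec} and \ref{fewSec}; compare \cite[Section 12.3]{Fulton} and \cite{Philippon}.

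\begin{lemma}\label{bezout}
Let $P$ be an irreducible projective variety of dimension $q$, and let $U\subset P$ be open. Let $L,H_1,\ldots,H_r$ be nef line bundles on $P$. Let $I$ be an ideal sheaf on $U$ generated by global sections of $L$, and let $W$ range over the $r$-dimensional components of its zero set. Put $\ell_W=\operatorname{length}(\mathcal O_{U,W}/I)$ if $U$ is smooth, and $\ell_W=1$ otherwise. Then
\[
\sum_W\ell_W\,\big(\overline W\cdot H_1\cdots H_r\big)\le L^{q-r}\cdot H_1\cdots H_r.
\]
\end{lemma}
\begin{proof}
Start with the cycle $[P]$, and repeat the following step $q-r$ times. Discard the components that miss $U$ or on which $I$ vanishes. Then intersect what remains with the divisor of a general linear combination of the given sections.

Each intersection is proper. Since the bundles are nef, discarding components does not increase intersection numbers. So we obtain an effective $r$-cycle whose degree against $H_1\cdots H_r$ is at most $L^{q-r}\cdot H_1\cdots H_r$.

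A discarded component has dimension greater than $r$, so it cannot contain any $W$. Hence each $\overline W$ occurs in the final cycle. If $U$ is smooth, its coefficient is the length of $\mathcal O_{U,W}$ modulo a regular sequence of $q-r$ elements of $I$. This is at least $\ell_W$.
\end{proof}

\end{document}
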